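\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\d{{\rm d}}
\def\E{{\mathbb{E}}}
\def\L{{\mathcal{L}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\epsilon{{\varepsilon}}
\def\phi{{\varphi}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\begin{document}

\title[A Hille--Yosida theorem for nonlinear semigroups]{A Hille--Yosida theorem
for nonlinear semigroups and the density of their Lipschitz sets}
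\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a converse of the Crandall--Liggett theorem which is valid in every
Banach space. If a strongly continuous quasi-contractive semigroup satisfies
$S(t)(x+ty)=S(t)x+ty+o(t)$ for all $x$ and $y$, then its infinitesimal generator
is densely defined, is m-dissipative up to a shift, and yields the semigroup
through the exponential formula. It is also the graph limit of the difference
quotients of every convergent Chernoff approximation. A slightly weaker condition
is necessary and sufficient for generation together with a first-order variation
of constants formula. The condition holds for all quasi-contractive groups and for
non-convex semigroups of Isaacs type. Without any such condition, we show that
every strongly continuous quasi-contractive semigroup on $L^1$, $L^\infty$, $C(K)$
or $C_0$ has a dense Lipschitz set.

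\smallskip
\noindent
\emph{Key words:} Nonlinear semigroup, Hille--Yosida theorem, m-dissipative
operator, Lipschitz set, Chernoff approximation

\smallskip
\noindent \emph{AMS 2020 Subject Classification:} Primary 47H20; 47H06;
Secondary 47J35; 47H09; 46B42
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and $(S(t))_{t\geq 0}$ a strongly continuous
semigroup of mappings $S(t)\colon X\to X$ with Lipschitz constants $e^{\omega t}$.
We ask whether the infinitesimal generator
$Ax:=\lim_{t\downarrow 0}(S(t)x-x)/t$ is densely defined and satisfies
\begin{equation} \label{eq:exp}
 S(t)x=\lim_{n\to\infty}\big(\id-\tfrac{t}{n}A\big)^{-n}x
 \quad\mbox{for all } t\geq 0 \mbox{ and } x\in X.
\end{equation}
For linear semigroups, this is one half of the Hille--Yosida theorem. The other
half, which leads from an m-dissipative operator to a semigroup, was extended to
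nonlinear operators on arbitrary Banach spaces by Crandall and
Liggett~\cite{CL71}. They also found a semigroup on a space of continuous functions
whose infinitesimal generator has empty domain. Two questions therefore arise.
Which property of the semigroup restores the linear picture? And if this property
fails, are there at least many points with a Lipschitz continuous orbit?

Our answer to the first question is the condition
\begin{equation} \label{eq:P}
 \lim_{t\downarrow 0}\left\|\frac{S(t)(x+ty)-S(t)x}{t}-y\right\|=0
 \quad\mbox{for all } x,y\in X.
\end{equation}
It says that the semigroup commutes with translations up to first order. It is
imposed point by point, and it does not presuppose a single differentiable or
Lipschitz continuous orbit. By Theorem~\ref{thm:HY}, it implies that $A$ is densely
defined, that $A-\omega$ is m-dissipative and that formula~\eqref{eq:exp} holds.
The theorem is stated for a slightly weaker condition, which turns out to be
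necessary and sufficient for generation together with a first-order variation of
constants formula. We use neither the geometry of $X$ nor compactness, order or
convexity. Condition~\eqref{eq:P} is automatic for quasi-contractive groups, so that
the Hille--Yosida conclusion holds for all such groups on all Banach spaces, see
Theorem~\ref{thm:group}.

The second question is answered in Theorem~\ref{thm:dense} for $L^1$ and for lattices
of bounded functions, the spaces in which conservation laws and Hamilton--Jacobi
equations are contractive. On these spaces, the points with a Lipschitz continuous
orbit are dense for \emph{every} strongly continuous quasi-contractive semigroup.
The proof gives an estimate with absolute constants.

The starting point of this article is the work of Blessing and Kupper~\cite{BK}. They
obtain semigroups as limits of iterations $I(h)^k$ along a subsequence, assuming that
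the family $(I(t))_{t\geq 0}$ has a dense \emph{Lipschitz set}. Under a discrete
counterpart of condition~\eqref{eq:P}, they prove that $A$ extends the derivative
$I'(0)$, and they deduce that $A$ determines the semigroup if $D(A)$ is dense and
invariant. Invariance often fails. For convex monotone semigroups, this led to the
theory of $\Gamma$-generators on Lipschitz sets in~\cite{BDKN}. We show that, under
condition~\eqref{eq:P}, density is automatic and invariance is not needed. Moreover,
Theorem~\ref{thm:cher} describes all of $A$ in terms of $(I(t))_{t\geq 0}$, and
Corollary~\ref{cor:converse} shows that the construction in~\cite{BK} reaches every
quasi-contractive semigroup on $C_0$. In contrast to~\cite{BK}, we work with one
constant $\omega$ on the whole space.

The problem of finding a generator for a given nonlinear semigroup was solved in
Hilbert spaces by K\=omura~\cite{Komura}, see also Crandall and Pazy~\cite{CP}.
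Baillon~\cite{Baillon} treated uniformly smooth spaces and Reich~\cite{Reich80,Reich81}
reflexive spaces with a uniformly G\^ateaux differentiable norm. In finite dimensions,
Crandall and Liggett~\cite{CL71b} used compactness, and they showed that the natural
approximate resolvents can diverge for a non-smooth norm. An account of these results
is given in~\cite{HJ}. Differentiability of semigroups under additional smoothness or
uniform continuity assumptions is studied in~\cite{Elin}. For a semigroup which is
already known to have an m-dissipative generator, the Lipschitz set is the generalized
domain of Crandall~\cite{Crandall}, and its density is immediate. We know of no
published result which provides even one Lipschitz continuous orbit for an arbitrary
contraction semigroup on $L^1(0,1)$ or $C[0,1]$.

Section~\ref{sec:gen} contains the generation theorem and its consequence for Chernoff
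approximations. Section~\ref{sec:Lip}, which can be read independently, treats the
Lipschitz set. In Section~\ref{sec:examples}, we verify condition~\eqref{eq:P} for
several classes of semigroups.

\section{Generation of regular semigroups}
\label{sec:gen}

Let $X$ be a real Banach space, $C\subset X$ and $\omega\geq 0$. A \emph{semigroup of
type $\omega$} on $C$ is a family of mappings $S(t)\colon C\to C$ such that $S(0)=\id$,
$S(s+t)=S(s)S(t)$, all orbits $t\mapsto S(t)x$ are continuous, and
$\|S(t)x-S(t)y\|\leq e^{\omega t}\|x-y\|$. We write
\[ \rho(x,t):=\max_{s\in [0,t]}\|S(s)x-x\|. \]
The domain $D(A)$ of the infinitesimal generator consists of all $x$ for which the
limit defining $Ax$ exists in norm. In this section, $C=X$.

A possibly multivalued operator $B\subset X\times X$ is called
\emph{$\omega$-m-dissipative} if, for all $\lambda>0$ with $\lambda\omega<1$, the
resolvent $(\id-\lambda B)^{-1}$ is single-valued, defined on $X$ and
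$(1-\lambda\omega)^{-1}$-Lipschitz. Then $B+y$ has the same property for every
$y\in X$. For such an operator with dense domain, we use three classical results,
see also~\cite{Barbu}.
\begin{enumerate}[label=(F\arabic*)]
 \item \label{F1} (Crandall--Liggett~\cite{CL71}) There is a semigroup $S_B$ of type
  $\omega$ on $X$ such that $(\id-h_nB)^{-k_n}x\to S_B(t)x$ whenever $h_n\to 0$ and
  $k_nh_n\to t$.
 \item \label{F2} (Brezis--Pazy~\cite{BP}) Let $I(h)\colon X\to X$ be
  $e^{\omega h}$-Lipschitz for all $h>0$. If the resolvents of $(I(h)-\id)/h$ converge
  pointwise to those of $B$ as $h\downarrow 0$, then $I(t/k)^kx\to S_B(t)x$ as
  $k\to\infty$, locally uniformly in $t$.
 \item \label{F3} (B\'enilan~\cite{Benilan}) Let $w,u\colon [a,b]\to X$ be orbits of
  $S_{B+y}$ and $S_{B+y'}$, respectively, and $\Delta:=w-u$. Then, for every $\mu>0$,
  \[ \|\Delta(b)\|-\|\Delta(a)\|\leq\int_a^b\left(\omega\|\Delta(s)\|
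   +\frac{\|\Delta(s)+\mu(y-y')\|-\|\Delta(s)\|}{\mu}\right)\d s. \]
\end{enumerate}

\begin{definition} \label{def:reg}
 A semigroup of type $\omega$ on $X$ is called \emph{regular} if, for all $x,y\in X$
 and $c>0$,
 \[ \lim_{t\downarrow 0}\,\sup_{s\in [0,ct]}
  \left\|\frac{S(s)\big(S(t)x+ty\big)-S(s+t)x}{t}-y\right\|=0. \]
\end{definition}

\begin{remark} \label{rem:P}
 Condition~\eqref{eq:P} implies regularity. Indeed, the expression in~\eqref{eq:P} is
 Lipschitz continuous in $y$, uniformly for $t\leq 1$, so that the convergence is
 uniform for $y$ in a segment. Hence, $S(s+t)(x+ty)=S(s+t)x+ty+o(t)$ uniformly for
 $s\in [0,ct]$. It remains to use $S(t)x+ty=S(t)(x+ty)+o(t)$.
\end{remark}

\begin{theorem} \label{thm:HY}
 For a semigroup $(S(t))_{t\geq 0}$ of type $\omega$ on $X$, the following statements
 are equivalent:
 \begin{enumerate}
  \item The semigroup is regular.
  \item There is a densely defined $\omega$-m-dissipative operator $B$ with $S=S_B$ and
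   \begin{equation} \label{eq:duhamel}
    S_{B+y}(t)x=S(t)x+ty+o(t) \quad\mbox{as } t\downarrow 0
    \quad\mbox{for all } x,y\in X.
   \end{equation}
 \end{enumerate}
 In this case, the infinitesimal generator $A$ is densely defined and
 $\omega$-m-dissipative, and formula~\eqref{eq:exp} holds. Moreover, $A$ is the only
 densely defined $\omega$-m-dissipative operator $B$ with $S=S_B$.
\end{theorem}

The proof applies to any discrete approximation of the semigroup.

\begin{assumption} \label{ass:I}
 Let $(S(t))_{t\geq 0}$ be a regular semigroup of type $\omega$ on $X$, let $h_n>0$ with
 $h_n\to 0$, and let $I_n\colon X\to X$ be $e^{\omega h_n}$-Lipschitz. Suppose that
 \[ I_n^{k_n}x\to S(t)x \quad\mbox{for all } x\in X,\ t\geq 0 \mbox{ and }
  k_n\in\N_0 \mbox{ with } k_nh_n\to t. \]
 We define $A_n:=(I_n-\id)/h_n$.
\end{assumption}

\begin{theorem} \label{thm:cher}
 Under Assumption~\ref{ass:I}, the following statements hold:
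 \begin{enumerate}
  \item $(\id-\lambda A_n)^{-1}x\to(\id-\lambda A)^{-1}x$ for all $x\in X$ and
   $\lambda>0$ with $\lambda\omega<1$.
  \item For $x,y\in X$, we have $x\in D(A)$ and $Ax=y$ if and only if there are
   $x_n\to x$ with $A_nx_n\to y$.
 \end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cher}}

In this subsection, Assumption~\ref{ass:I} is in force. By a subsequence argument,
it implies
\begin{equation} \label{eq:unif}
 \lim_{n\to\infty}\max_{kh_n\leq t}\|I_n^kz-S(kh_n)z\|=0
 \quad\mbox{for all } t\geq 0 \mbox{ and } z\in X.
\end{equation}
We perturb the iteration by an affine vector field $v(z):=v_0-\alpha z$, where
$v_0\in X$ and $\alpha\geq 0$. Define
\[ T_nz:=\frac{I_nz+h_nv_0}{1+\alpha h_n}, \quad\mbox{so that}\quad
 T_nz=I_nz+h_nv(T_nz). \]
The mapping $T_n$ has Lipschitz constant $q_n:=e^{\omega h_n}/(1+\alpha h_n)$. Since
\[ (1+\alpha h_n)\big(T_n^{k+1}z-I_n^{k+1}z\big)
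 =I_nT_n^kz-I_nI_n^kz+h_nv\big(I_n^{k+1}z\big), \]
induction yields
\begin{equation} \label{eq:crude}
 \|T_n^kz-I_n^kz\|\leq kh_ne^{\omega kh_n}\max_{j\leq k}\|v(I_n^jz)\|.
\end{equation}
In particular, the defect
\[ E(z,t):=\limsup_{n\to\infty}\big\|T_n^{\lfloor t/h_n\rfloor}z-S(t)z-tv(z)\big\| \]
is finite. For fixed $t$, it is Lipschitz continuous in $z$. The first lemma says that
the many small perturbations can be replaced by a single one at the end. Its proof
uses a binomial estimate in the spirit of Chernoff~\cite{Chernoff}.

\begin{lemma} \label{lem:tangent}
 For every $z\in X$, we have $E(z,t)=o(t)$ as $t\downarrow 0$.
\end{lemma}
\begin{proof}
 Fix $z\in X$ and $N\in\N$, and put $w:=v(z)$ and $K:=\|w\|+1$. For $t>0$ and $n\in\N$,
 we abbreviate $\mu:=t/(N+1)$, $h:=h_n$, $p:=h/\mu$ and
 \[ u_k:=T_n^kz, \quad z_k^j:=I_n^k\big(S(\mu)z+j\mu w\big)
  \quad\mbox{for } k\in\N_0 \mbox{ and } j\in\Z. \]
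 For every sufficiently small $t$, we have $e^{\omega t}\leq\frac32$ and, for all large
 $n$ and all $k$ with $kh\leq t$,
 \begin{gather}
  \|v(I_n^kz)\|\leq K \quad\mbox{and}\quad \|v(u_k)-w\|\leq\frac1N, \label{eq:a} \\
  \|z_k^j-S(\mu+kh)z-j\mu w\|\leq\frac{\mu}{N} \quad\mbox{for all } |j|\leq N+1.
  \label{eq:b}
 \end{gather}
 Here, \eqref{eq:a} follows from~\eqref{eq:unif}, \eqref{eq:crude} and the continuity of
 the orbit of $z$. Inequality~\eqref{eq:b} follows from~\eqref{eq:unif} and
 Definition~\ref{def:reg}, applied at time $\mu$ with $c=N+1$ and the finitely many
 directions $jw$. We fix such a $t$, let $n$ be large and define
 $l:=\lfloor\mu/h\rfloor$ and $M:=\lfloor t/h\rfloor-l$. Then $p<1$, and $Mp\to N$ as
 $n\to\infty$.

 First, we derive a recursion for
 \[ \psi_k(j):=e^{-\omega kh}\|u_{l+k}-z_k^j\| \quad\mbox{in terms of}\quad
  e_k(j):=\frac{1}{\mu}\big\|z_k^{j-1}+\mu v(u_{l+k})-z_k^j\big\|. \]
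 Since $u_{l+k+1}=I_nu_{l+k}+hv(u_{l+k+1})$, we have
 \begin{align*}
  u_{l+k+1}-z_{k+1}^j
  &=(1-p)\big(I_nu_{l+k}-I_nz_k^j\big)+p\big(I_nu_{l+k}-I_nz_k^{j-1}\big) \\
  &\quad\; +p\big(z_{k+1}^{j-1}+\mu v(u_{l+k+1})-z_{k+1}^j\big),
 \end{align*}
 and therefore $\psi_{k+1}(j)\leq(1-p)\psi_k(j)+p\psi_k(j-1)+he_{k+1}(j)$. Let $Y_k$ be
 the number of successes in the first $k$ of a sequence of independent trials with
 success probability $p$. Iterating the recursion gives
 \begin{equation} \label{eq:bin}
  \psi_M(N)\leq\E\big[\psi_0(N-Y_M)\big]+h\sum_{k=1}^M\E\big[e_k(N-Y_{M-k})\big].
 \end{equation}

 Second, we estimate the right-hand side. By~\eqref{eq:unif}--\eqref{eq:a}, for large
 $n$, we have $\|u_l-S(\mu)z\|\leq 2K\mu$, and thus $\psi_0(j)\leq(2+|j|)K\mu$ for all
 $j\in\Z$. The variance of $Y_M$ is at most $Mp$. Hence,
 \[ \limsup_{n\to\infty}\E\big[|N-Y_M|\big]\leq\sqrt N \quad\mbox{and}\quad
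  \limsup_{n\to\infty}\P(Y_M>2N)\leq\frac1N. \]
 For $k\leq M$, we have $e_k(j)\leq\frac32\|w\|+K\leq 3K$ for all $j\in\Z$,
 while~\eqref{eq:a} and~\eqref{eq:b} give $e_k(j)\leq 3/N$ for $|j|\leq N$. The latter
 bound applies to $j=N-Y_{M-k}$ unless $Y_M>2N$. Inequality~\eqref{eq:bin} now yields
 \[ \limsup_{n\to\infty}\psi_M(N)
  \leq(2+\sqrt N)K\mu+N\mu\Big(\frac3N+\frac{3K}{N}\Big)\leq(8+\sqrt N)K\mu. \]
 By~\eqref{eq:b}, it also holds $\limsup_{n\to\infty}\|z_M^N-S(t)z-tw\|\leq K\mu$.
 Altogether,
 \[ \limsup_{t\downarrow 0}\frac{E(z,t)}{t}\leq K\,\frac{13+2\sqrt N}{N+1}, \]
 and the claim follows by letting $N\to\infty$.
\end{proof}

Lemma~\ref{lem:tangent} contains no uniformity in $z$. We compensate for this with
adaptive step sizes, as in Martin's treatment of differential equations on closed
sets~\cite{Martin}.

\begin{lemma} \label{lem:resolvent}
 Let $x\in X$ and $\lambda>0$ with $\lambda\omega<1$. For large $n$, the equation
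 $y_n-\lambda A_ny_n=x$ has a unique solution. These solutions converge to some
 $y\in D(A)$ with
 \[ y-\lambda Ay=x \quad\mbox{and}\quad
  \|y-x\|\leq\frac{4\rho(x,\lambda)}{1-e^{\lambda\omega-1}}. \]
\end{lemma}
\begin{proof}
 We choose $v(z):=(x-z)/\lambda$ and put $\gamma:=1/\lambda-\omega>0$. The equation for
 $y_n$ means $T_ny_n=y_n$. Since $q_n^{\lfloor t/h_n\rfloor}\to e^{-\gamma t}$, it has a
 unique solution for large $n$. Define
 \[ r(z):=\limsup_{n\to\infty}\|z-y_n\| \quad\mbox{for all } z\in X. \]
 With $k:=\lfloor\lambda/h_n\rfloor$, we have $(1-q_n^k)\|x-y_n\|\leq\|x-T_n^kx\|$.
 Therefore, \eqref{eq:unif} and~\eqref{eq:crude} imply
 \begin{equation} \label{eq:rx}
  \big(1-e^{\lambda\omega-1}\big)r(x)\leq\big(1+e^{\lambda\omega}\big)\rho(x,\lambda)
  \leq 4\rho(x,\lambda).
 \end{equation}
 In particular, $r$ is finite. The definition of $E$ shows that
 \begin{equation} \label{eq:step}
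  r\big(S(t)z+tv(z)\big)\leq e^{-\gamma t}r(z)+E(z,t)
  \quad\mbox{for all } t>0 \mbox{ and } z\in X.
 \end{equation}

 First, we prove $\inf_X r=0$. Let $\epsilon>0$ and
 \[ \tau(z):=\sup\{t\in(0,1]\colon E(z,t)<\epsilon t\}. \]
 This function is positive by Lemma~\ref{lem:tangent}, and lower semicontinuous because
 $E(\cdot,t)$ is continuous. Starting from $z_0:=x$, choose recursively
 $t_k\in(\tau(z_k)/2,1]$ with $E(z_k,t_k)<\epsilon t_k$, and set
 \[ z_{k+1}:=S(t_k)z_k+t_kv(z_k), \quad \sigma_k:=t_0+\dots+t_{k-1}. \]
 Let $\epsilon':=\epsilon/(1-e^{-\gamma})$. By concavity,
 $\epsilon t\leq\epsilon'(1-e^{-\gamma t})$ for $t\in [0,1]$, so that
 inequality~\eqref{eq:step} gives
 \begin{equation} \label{eq:decay}
  r(z_k)\leq\epsilon'+e^{-\gamma\sigma_k}r(x) \quad\mbox{for all } k\in\N_0.
 \end{equation}
 Since $\|z_k-x\|\leq r(z_k)+r(x)$, the number $V:=\sup_k\|v(z_k)\|$ is finite. Suppose
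 that $\sigma_k\to\sigma<\infty$. By induction,
 \[ \|z_l-S(\sigma_l-\sigma_k)z_k\|\leq Ve^{\omega(\sigma_l-\sigma_k)}(\sigma_l-\sigma_k)
  \quad\mbox{for all } l\geq k. \]
 For fixed $k$, the points $S(\sigma_l-\sigma_k)z_k$ converge as $l\to\infty$. Hence,
 \[ \limsup_{l,l'\to\infty}\|z_l-z_{l'}\|\leq 2Ve^{\omega\sigma}(\sigma-\sigma_k)
  \quad\mbox{for all } k\in\N, \]
 and $(z_l)$ converges to some $z$. Then $\liminf_k t_k\geq\tau(z)/2>0$, which
 contradicts $\sigma<\infty$. Thus $\sigma_k\to\infty$, and~\eqref{eq:decay} yields
 $\inf_X r\leq\epsilon'$. As $\epsilon$ was arbitrary, $\inf_X r=0$.

 Second, $\limsup_{m,n\to\infty}\|y_m-y_n\|\leq 2\inf_X r=0$, so that $y_n\to y$ for
 some $y\in X$, and $r(z)=\|z-y\|$. Inequality~\eqref{eq:step} with $z=y$ reads
 \[ \|S(t)y+tv(y)-y\|\leq E(y,t)=o(t). \]
 This means $y\in D(A)$ and $Ay=(y-x)/\lambda$. The bound on $\|y-x\|$
 is~\eqref{eq:rx}.
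\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cher}]
 For all $x,x'\in X$ and $\lambda,h>0$, the triangle inequality gives
 \[ \Big\|x-x'-\lambda\,\frac{(S(h)x-x)-(S(h)x'-x')}{h}\Big\|
  \geq\Big(1-\lambda\,\frac{e^{\omega h}-1}{h}\Big)\|x-x'\|, \]
 and the same holds for $I_n$ and $h_n$ in place of $S(h)$ and $h$. Letting
 $h\downarrow 0$, we see that $(\id-\lambda A)^{-1}$ is single-valued and
 $(1-\lambda\omega)^{-1}$-Lipschitz. By Lemma~\ref{lem:resolvent}, it is defined on $X$,
 statement~(i) holds, and $(\id-\lambda A)^{-1}x\to x$ as $\lambda\downarrow 0$. In
 particular, $A$ is densely defined and $\omega$-m-dissipative.

 If $x\in D(A)$, then $x_n:=(\id-\lambda A_n)^{-1}(x-\lambda Ax)$ satisfies $x_n\to x$
 and $A_nx_n\to Ax$. Conversely, let $x_n\to x$ and $A_nx_n\to y$. The resolvents of
 $A_n$ are uniformly Lipschitz for large $n$, and therefore
 \[ x_n=(\id-\lambda A_n)^{-1}(x_n-\lambda A_nx_n)\to(\id-\lambda A)^{-1}(x-\lambda y). \]
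 This implies $x\in D(A)$ and $Ax=y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HY}}

The theorem is the combination of the next two lemmas.

\begin{lemma}
 If the semigroup is regular, then statement~(ii) of Theorem~\ref{thm:HY} holds with
 $B=A$. Every densely defined $\omega$-m-dissipative operator $B$ with $S=S_B$ equals $A$.
\end{lemma}
\begin{proof}
 For every null sequence $(h_n)$, Assumption~\ref{ass:I} holds with $I_n:=S(h_n)$. By
 the previous proof, $A$ is densely defined and $\omega$-m-dissipative, and the
 resolvents of $(S(h)-\id)/h$ converge to those of $A$. Let $y\in X$ and
 $I(h):=S(h)+hy$. Adding $y$ to an operator shifts the argument of its resolvent by
 $\lambda y$. Hence, \ref{F2} applies to $I(h)$ and $A+y$, and gives
 \[ I(h_n)^{\lfloor t/h_n\rfloor}x\to S_{A+y}(t)x
  \quad\mbox{for all } t>0 \mbox{ and } x\in X. \]
 For $y=0$, we obtain $S=S_A$, which contains formula~\eqref{eq:exp}. For general $y$,
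 Lemma~\ref{lem:tangent} with $v\equiv y$ yields equation~\eqref{eq:duhamel}.

 Now, let $S=S_B$. By~\ref{F1}, the mappings $I_n:=(\id-h_nB)^{-1}$ with
 $\omega h_n\leq\frac12$ satisfy Assumption~\ref{ass:I} with $2\omega$ in place of
 $\omega$. For $(x,y)\in B$ and $x_n:=x-h_ny$, we have $A_nx_n=y$. Thus,
 Theorem~\ref{thm:cher}(ii) implies $B\subset A$. Equality follows, because
 $\id-\lambda B$ is surjective and $\id-\lambda A$ is injective.
\end{proof}

\begin{lemma}
 Statement~(ii) of Theorem~\ref{thm:HY} implies that the semigroup is regular.
\end{lemma}
\begin{proof}
 Fix $x\in X$, $y\neq 0$ and $c>0$, and let $u_\beta(\sigma):=S_{B+\beta y}(\sigma)x$ for
 $\beta\in\R$. By~\ref{F3} and Gronwall's lemma,
 $\|u_\beta(\sigma)-u_{\beta'}(\sigma)\|\leq\sigma e^{\omega\sigma}|\beta-\beta'|\|y\|$.
 Hence, equation~\eqref{eq:duhamel} gives
 \begin{equation} \label{eq:fan}
  u_\beta(\sigma)=S(\sigma)x+\sigma\beta y+o(\sigma)
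  \quad\mbox{uniformly for $\beta$ in bounded sets.}
 \end{equation}
 For small $t>0$ and $\sigma\in [t,(1+c)t]$, define
 \[ w(\sigma):=S(\sigma-t)u_1(t) \quad\mbox{and}\quad
  \phi(\sigma,\beta):=\|w(\sigma)-u_\beta(\sigma)\|. \]
 With $K:=2(1+c)\|y\|$, we have $\phi(t,\beta)\leq Kt|\beta-1|$, and a comparison with
 $u_0$ shows $\phi(\sigma,\beta)\leq Kt(1+|\beta|)$. Let $\epsilon>0$ and
 $Q(p):=K^2(p-1)^2/(4\epsilon)$, so that $K|p-1|\leq\epsilon+Q(p)$. We claim that, for
 small $t$,
 \begin{equation} \label{eq:barrier}
  \phi(\sigma,\beta)-tQ(\sigma\beta/t)-2\epsilon\sigma<0
  \quad\mbox{on } [t,(1+c)t]\times\R.
 \end{equation}

 Otherwise, the left-hand side has a non-negative maximum at some $(\sigma,\beta)$. The
 two bounds on $\phi$ show that $\sigma>t$ and that $p:=\sigma\beta/t$ satisfies
 $|\beta|\leq|p|\leq p_0$, where $p_0$ does not depend on $t$. Fix $\delta>0$ with
 $\delta p_0^2K^2\leq 4\epsilon^2$. We use the maximality in the first variable,
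 then~\ref{F3} on $[a,\sigma]$ with $\mu=\delta\sigma$ and $a\uparrow\sigma$, then
 equation~\eqref{eq:fan}, and finally the maximality in the second variable. This gives
 \begin{align*}
  \beta Q'(p)+2\epsilon
  &\leq\omega\phi(\sigma,\beta)+\frac{\|w(\sigma)-u_\beta(\sigma)-\delta\sigma\beta y\|
   -\phi(\sigma,\beta)}{\delta\sigma} \\
  &\leq\frac{\phi(\sigma,(1+\delta)\beta)-\phi(\sigma,\beta)}{\delta\sigma}+o(1) \\
  &\leq\frac{t}{\sigma}\cdot\frac{Q((1+\delta)p)-Q(p)}{\delta}+o(1)
  \leq\beta Q'(p)+\epsilon+o(1)
 \end{align*}
 as $t\downarrow 0$, which is impossible for small $t$.

 Inequality~\eqref{eq:barrier} with $\beta=t/\sigma$ shows that
 $\phi(\sigma,t/\sigma)=o(t)$ uniformly in $\sigma$. By equation~\eqref{eq:fan}, we
 conclude that, uniformly for $s\in [0,ct]$,
 \[ S(s)\big(S(t)x+ty\big)=w(s+t)+o(t)=S(s+t)x+ty+o(t). \qedhere \]
\end{proof}

\begin{remark}
 Some hypothesis is needed even for $X=\R$. The contraction semigroup
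 $S(t)x:=\sgn(x)(|x|-t)^+$ has the infinitesimal generator $A=-\sgn$ with $A0=0$, and the
 range of $\id-\lambda A$ misses $(0,\lambda]$. This semigroup is generated by a
 multivalued extension of $A$. Hence, equation~\eqref{eq:duhamel} cannot be removed from
 Theorem~\ref{thm:HY}(ii).
\end{remark}

\section{Density of the Lipschitz set}
\label{sec:Lip}

We now drop the regularity assumption. As in~\cite[Definition~2.3]{BK}, the
\emph{Lipschitz set} $\L^S$ consists of all $x$ with $\|S(t)x-x\|=O(t)$ as
$t\downarrow 0$. A set $C\subset X$ is a \emph{nonexpansive retract} if there is a
$1$-Lipschitz mapping $R\colon X\to C$ with $R|_C=\id$.

\begin{assumption} \label{ass:C}
 The set $C$ is a nonexpansive retract of $X$, and one of the following holds:
 \begin{enumerate}[label=(\alph*)]
  \item $X$ is a closed vector sublattice of the space of all bounded real functions on
   some set, endowed with the supremum norm.
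  \item $X=L^1(\nu)$ for some measure $\nu$, and $C$ is convex.
 \end{enumerate}
\end{assumption}

In both cases, $C$ can be the whole space, the positive cone or an order interval. Up to
isometry, case~(a) includes $C(K)$, $C_0$, $L^\infty$ and the weighted spaces
$\mathrm{UC}_\kappa$ from~\cite{BK}, all with real values.

\begin{theorem} \label{thm:dense}
 Suppose that Assumption~\ref{ass:C} holds, and let $(S(t))_{t\geq 0}$ be a semigroup of
 type $\omega$ on $C$. Then, $\L^S$ is dense in $C$. More precisely, for all $x\in C$ and
 $\tau>0$ with $\omega\tau\leq 10^{-4}$, there is $y\in C$ such that
 \[ \|y-x\|\leq 4000\,\rho(x,\tau) \quad\mbox{and}\quad
  \|S(t)y-y\|\leq 5te^{\omega t}\,\frac{\rho(x,\tau)}{\tau}
  \quad\mbox{for all } t\geq 0. \]
\end{theorem}

\begin{corollary} \label{cor:converse}
 Let $X$ be a separable space as in Assumption~\ref{ass:C}. Every semigroup of type
 $\omega$ on $X$ satisfies Assumptions~2.1 and~2.4 of~\cite{BK}, and is thus associated
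 to a generating family in the sense of~\cite[Theorem~2.5]{BK}, namely to itself.
 If $X=\ell^1$, its infinitesimal generator is densely defined.
\end{corollary}
\begin{proof}
 Choose $x_0\in\L^S$. Summing over fine partitions, we find $L\geq 0$ with
 $\|S(t)x_0-x_0\|\leq L\int_0^te^{\omega s}\,\d s$. Hence, \cite[Assumption~2.1]{BK}
 holds with $\alpha(r,t):=e^{\omega t}r+L\int_0^te^{\omega s}\,\d s$. The iterates of a
 semigroup do not depend on the partition, so that \cite[Assumption~2.4]{BK} only asks
 for a countable subset of $\L^S$ which is dense in $X$. The last claim holds because
 locally Lipschitz curves in $\ell^1$ are differentiable almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

We pass from a point which moves at speed $L$ over time $\tau$ to a nearby point which
moves at almost the same speed over time $\tau/2$. After rescaling, this step takes the
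following form.

\begin{lemma} \label{lem:half}
 Let $\theta\in(0,\frac{1}{100}]$. In the situation of Theorem~\ref{thm:dense}, suppose
 that $0\in C$, $\rho(0,1)\leq 1$ and $\omega\leq\theta^2$. Then, there is $y\in C$ with
 \[ \|y\|\leq\frac{2}{\theta} \quad\mbox{and}\quad
  \rho\big(y,\tfrac12\big)\leq\frac{1+42\theta}{2}. \]
\end{lemma}

We keep these hypotheses until the lemma is proved. Let $x_a:=S(a)0$ and
$\kappa:=e^\omega\leq 1+2\theta^2$. Then
\begin{equation} \label{eq:orbit}
 \|x_a\|\leq 1 \quad\mbox{and}\quad \|x_{a+1}-x_a\|\leq\kappa
 \quad\mbox{for all } a\in [0,1].
\end{equation}
For $h\in(0,1)$ and $z\in C$, let $M_hz:=\frac1h\int_0^hS(s)z\,\d s$. Fixed points of such
means have been used to find common fixed points of semigroups, see~\cite{ST}. We only
have approximate fixed points at our disposal, and therefore modify the means by lattice
operations. In each of the two cases, we define $T_h\colon C\to X$, a nonexpansive mapping
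$\Pi\colon X\to X$ and a convex function $g\colon X\to\R$.
\begin{enumerate}[label=(\alph*)]
 \item Let $\Gamma_hz:=\frac12\big(\sup_{s\in [0,h]}S(s)z+\inf_{s\in [0,h]}S(s)z\big)$.
  This function belongs to $X$, since the orbit is uniformly continuous on $[0,h]$. Put
  $\Pi:=\id$ and
  \[ T_h:=(1-\theta)M_h+\theta\Gamma_h, \quad
   g(z):=\max_{a\in [0,2]}\big(\|z-x_a\|+\kappa a\big). \]
 \item Let $b:=\frac1\theta\int_0^1|x_a|\,\d a\in L^1(\nu)$. Put $T_h:=M_h$ and
  \[ \Pi z:=(z\wedge b)\vee(-b), \quad g(z):=1+\int_0^1\|z-x_a\|\,\d a. \]
\end{enumerate}
In both cases, $T_h$ is $e^{\omega h}$-Lipschitz, $g(0)\leq 5$, and
$\|z\|\leq g(z)$ and $g(Rz)\leq g(z)$ for all $z\in X$.

\begin{lemma} \label{lem:gauge}
 For all $z\in C$ and $w\in X$,
 \[ g(T_hz)\leq e^{\omega h}g(z)+\kappa(1+\theta)\frac h2 \quad\mbox{and}\quad
  g(\Pi w)+(1-2\theta)\|w-\Pi w\|\leq g(w). \]
\end{lemma}
\begin{proof}
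 First, let $s\in [0,1]$. For $a\geq s$, we have
 $\|S(s)z-x_a\|\leq e^{\omega s}\|z-x_{a-s}\|$. For $a<s$, inequality~\eqref{eq:orbit}
 gives $\|S(s)z-x_a\|\leq\|S(s)z-x_{a+1}\|+\kappa$. In case~(a), the maximum defining
 $g(S(s)z)$ is therefore attained in $[s,2]$. In case~(b), the domain of integration can
 be replaced by $[s,1+s]$ at the cost of $\kappa s$. In both cases,
 \[ g(S(s)z)\leq e^{\omega s}g(z)+\kappa s. \]
 In case~(a), we also have $\|\Gamma_hz-x_a\|\leq\max_{s\leq h}\|S(s)z-x_a\|$, and thus
 $g(\Gamma_hz)\leq\max_{s\leq h}g(S(s)z)$. The first claim follows by convexity.

 Second, in case~(b), almost everywhere on $\{b>0\}$,
 \[ |w-x_a|-|\Pi w-x_a|\geq|w-\Pi w|\Big(1-\frac{2|x_a|}{b}\Big). \]
 Indeed, the left-hand side equals $|w-\Pi w|$ where $|x_a|\leq b$, and it is at least
 $-|w-\Pi w|$ elsewhere. On $\{b=0\}$, every $x_a$ vanishes almost everywhere, and the
 left-hand side equals $|w-\Pi w|$. Integration with respect to $\nu$ and $a$ gives the
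 second claim.
\end{proof}

Put $\eta:=\theta h/2$. Since $(1-\eta)e^{\omega h}<1$ and $C$ is closed, there is a unique
$y_h\in C$ with
\[ y_h=R\Pi w_h, \quad\mbox{where}\quad w_h:=(1-\eta)T_hy_h. \]

\begin{lemma} \label{lem:speed}
 It holds $\|y_h\|\leq 2/\theta$ and
 \begin{equation} \label{eq:force}
  \|\Pi w_h-T_hy_h\|\leq\delta_h:=(1+12\theta)\frac h2.
 \end{equation}
 Moreover, $\|S(t)y_h-y_h\|\leq(1+40\theta)t+\rho(y_h,h)$ for all $t\in [0,1]$.
\end{lemma}
\begin{proof}
 First, let $G:=g(T_hy_h)$ and $d:=\|w_h-\Pi w_h\|$. Lemma~\ref{lem:gauge} and the
 convexity of $g$ give
 \[ g(y_h)+(1-2\theta)d\leq g(w_h)\leq(1-\eta)G+5\eta. \]
 In particular, $g(y_h)\leq\max\{G,5\}$. Since $e^{\omega h}-1\leq 4\theta\eta$, another
 application of Lemma~\ref{lem:gauge} shows that
 \[ (1-2\theta)d+\eta G\leq G-g(y_h)+5\eta
  \leq 4\theta\eta(G+5)+\kappa(1+\theta)\frac h2+5\eta. \]
 Hence, $(1-4\theta)(d+\eta G)\leq(1+7\theta)h/2$, which implies $d+\eta G\leq\delta_h$.
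 This proves inequality~\eqref{eq:force} and $\|y_h\|\leq\max\{G,5\}\leq 2/\theta$. As $R$
 is nonexpansive and fixes $C$, we also obtain
 \begin{equation} \label{eq:compare}
  \|y_h-z\|\leq\|T_hy_h-z\|+\delta_h \quad\mbox{for all } z\in C.
 \end{equation}

 Second, let $f(t):=\|S(t)y_h-y_h\|$ and $\beta:=1+40\theta$. On $[0,1]$, we have
 $f\leq(\kappa+1)\|y_h\|+1\leq 5/\theta$. Let $t$ maximize $f(t)-\beta t$ on $[0,1]$. It
 suffices to show $t<h$. If $t\geq h$, then
 \[ \|S(s)y_h-S(t)y_h\|\leq e^{\omega h}f(t-s)\leq e^{\omega h}\big(f(t)-\beta s\big)
  \quad\mbox{for all } s\in [0,h]. \]
 In both cases, inequality~\eqref{eq:compare} with $z=S(t)y_h$ then yields
 \[ f(t)\leq e^{\omega h}\Big(f(t)-(1-\theta)\beta\frac h2\Big)+\delta_h. \]
 Since $(e^{\omega h}-1)f(t)\leq 10\theta h$, it follows that
 $(1-\theta)(1+40\theta)\leq 1+32\theta$. This is false for $0<\theta\leq\frac{1}{100}$.
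\end{proof}

It remains to exclude that the orbit of $y_h$ oscillates within time $h$. This does not
follow from strong continuity alone, because the family $(y_h)$ need not be relatively
compact. In case~(b), we use strict convexity of an integrand to obtain norm convergence,
a device familiar from~\cite{Visintin}.

\begin{lemma} \label{lem:osc}
 It holds $\rho(y_h,h)\to 0$ as $h\downarrow 0$.
\end{lemma}
\begin{proof}
 In case~(a), let $D:=\rho(y_h,h)$. The set $\{S(s)y_h\colon s\in [0,h]\}$ has diameter at
 most $e^{\omega h}D$. Each of its points lies within this distance of $M_hy_h$ and within
 half of this distance of $\Gamma_hy_h$. Hence, inequality~\eqref{eq:compare} gives
 \[ D\leq\Big(1-\frac\theta2\Big)e^{\omega h}D+\delta_h
  \leq\Big(1-\frac\theta4\Big)D+\delta_h, \]
 and therefore $D\leq 4\delta_h/\theta\to 0$.

 In case~(b), let $h_n\to 0$, $y_n:=y_{h_n}$ and $u_n(s):=S(sh_n)y_n$ for $s\in [0,1]$.
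 Since $C$ is closed and convex, we can take $z=M_hy_h$ in inequality~\eqref{eq:compare}.
 Together with inequality~\eqref{eq:force}, this shows
 \begin{equation} \label{eq:L1}
  \Big\|y_n-\int_0^1u_n(s)\,\d s\Big\|\to 0 \quad\mbox{and}\quad \|y_n-\Pi y_n\|\to 0.
 \end{equation}

 First, fix $z\in C\setminus\{0\}$, and let $\Pi_z$ be the truncation to the order interval
 $[z\wedge 0,z\vee 0]$. We show that
 \begin{equation} \label{eq:Piz}
  \int_0^1\|\Pi_zu_n(s)-\Pi_zy_n\|\,\d s\to 0.
 \end{equation}
 For $\zeta\in\R$, the function $\psi_\zeta(p):=\int_0^1|p-c\zeta|\,\d c$ is convex and
 $1$-Lipschitz. For $\zeta\neq 0$, its second derivative is $2/|\zeta|$ between $0$ and
 $\zeta$ and zero elsewhere. With the truncation $\pi$ to this interval, we obtain
 \[ \psi_\zeta(q)-\psi_\zeta(p)-\psi_\zeta'(p)(q-p)\geq\frac{(\pi q-\pi p)^2}{|\zeta|}
  \quad\mbox{for all } p,q\in\R. \]
 For $\zeta=0$, the left-hand side is non-negative with $\psi_0':=\sgn$. Let
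 $\Psi(u):=\int_0^1\|u-cz\|\,\d c$. We insert $p=y_n$, $q=u_n(s)$ and $\zeta=z$, integrate,
 and use the Cauchy--Schwarz inequality to get
 \begin{multline*}
  \frac{1}{\|z\|}\int_0^1\|\Pi_zu_n(s)-\Pi_zy_n\|^2\,\d s \\
  \leq\int_0^1\big(\Psi(u_n(s))-\Psi(y_n)\big)\,\d s+\Big\|y_n-\int_0^1u_n(s)\,\d s\Big\|.
 \end{multline*}
 The points $cz$ with $c\in [0,1]$ form a compact subset of $C$, and $(y_n)$ is bounded.
 Hence,
 \[ \Psi(u_n(s))-\Psi(y_n)\leq\big(e^{\omega h_n}-1\big)\Psi(y_n)
  +\max_{c\in [0,1]}\rho(cz,h_n)\to 0, \]
 which proves~\eqref{eq:Piz}.

 Second, choose a dense sequence $(z_j)$ in the separable set
 $Z:=\{u_n(s)\colon n\in\N,\,s\in [0,1]\}\subset C$, which contains all $y_n$. Define
 \[ p_k:=\Pi\min\{0,z_1,\dots,z_k\} \quad\mbox{and}\quad
  q_k:=\Pi\max\{0,z_1,\dots,z_k\}. \]
 These monotone sequences are dominated by $b$, so that they converge in $L^1(\nu)$ to some
 $p$ and $q$. For all $u\in Z$, we have $p\leq\Pi u\leq q$. The distance between the
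 truncations of two real numbers to an interval is the length of the part of the interval
 which lies between them. Pointwise, the intervals $[z_j\wedge 0,z_j\vee 0]$ with $j\leq k$
 cover $[p_k,q_k]$. Consequently, for all $u,u'\in Z$,
 \[ |\Pi u-\Pi u'|\leq(p_k-p)+(q-q_k)+\sum_{j=1}^k|\Pi_{z_j}u-\Pi_{z_j}u'|. \]
 Using~\eqref{eq:Piz}, and letting first $n\to\infty$ and then $k\to\infty$, we obtain
 \begin{equation} \label{eq:Pi}
  \int_0^1\|\Pi u_n(s)-\Pi y_n\|\,\d s\to 0.
 \end{equation}

 Third, we have $\|u\|=\|\Pi u\|+\|u-\Pi u\|$ for all $u\in L^1(\nu)$, and
 $\|u_n(s)\|\leq e^{\omega h_n}\|y_n\|+\rho(0,h_n)$. By~\eqref{eq:L1} and~\eqref{eq:Pi},
 \[ \int_0^1\|u_n(s)-\Pi u_n(s)\|\,\d s\leq\|y_n\|-\|\Pi y_n\|+o(1)\to 0. \]
 Thus, $f_n(s):=\|u_n(s)-y_n\|$ satisfies $\int_0^1f_n(s)\,\d s\to 0$. Finally,
 $|f_n(t+s)-f_n(t)|\leq\kappa f_n(s)$ for $s+t\leq 1$. Averaging
 $f_n(t)\leq f_n(t+s)+\kappa f_n(s)$ over $s\in [0,\frac12]$ shows that $f_n\to 0$ uniformly
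 on $[0,\frac12]$, and then also on $[0,1]$.
\end{proof}

Lemma~\ref{lem:half} follows from Lemma~\ref{lem:speed} and Lemma~\ref{lem:osc} by choosing
$y:=y_h$ with $\rho(y_h,h)\leq\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
 If $\rho(x,\tau)=0$, we take $y:=x$. Otherwise, let
 \[ \tau_k:=2^{-k}\tau, \quad \theta_k:=\frac{2^{-k/2}}{100}, \quad
  L_0:=\frac{\rho(x,\tau)}{\tau}, \quad L_{k+1}:=(1+42\theta_k)L_k. \]
 Then, $\omega\tau_k\leq\theta_k^2$ and $L_k\leq L_0\exp(42\sum_j\theta_j)\leq 5L_0$. We
 construct $z_k\in C$ with $\rho(z_k,\tau_k)\leq L_k\tau_k$, starting from $z_0:=x$. Given
 $z_k$, the formula
 \[ \hat S(t)z:=\frac{S(t\tau_k)(z_k+L_k\tau_kz)-z_k}{L_k\tau_k} \]
 defines a semigroup of type $\omega\tau_k$ on $(C-z_k)/(L_k\tau_k)$. It satisfies the
 hypotheses of Lemma~\ref{lem:half} with $\theta=\theta_k$. Undoing the scaling, we obtain
 $z_{k+1}\in C$ with $\rho(z_{k+1},\tau_{k+1})\leq L_{k+1}\tau_{k+1}$ and
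 \[ \|z_{k+1}-z_k\|\leq\frac{2L_k\tau_k}{\theta_k}\leq 1000\cdot 2^{-k/2}\rho(x,\tau). \]
 Hence, $z_k\to y$ for some $y\in C$ with $\|y-x\|\leq 4000\rho(x,\tau)$. Dividing $[0,t]$
 into intervals of length at most $\tau_k$ gives
 $\|S(t)z_k-z_k\|\leq 5L_0e^{\omega t}(t+\tau_k)$, and the second estimate follows as
 $k\to\infty$. Density holds because $\rho(x,\tau)\to 0$ as $\tau\downarrow 0$.
\end{proof}

\begin{remark}
 Theorem~\ref{thm:dense} does not assert that $D(A)$ is dense, which is false on spaces of
 continuous functions by~\cite[Section~4]{CL71}. Nor does it produce a multivalued
 m-dissipative generator. We do not know whether every contraction semigroup on $L^1(0,1)$
 has one.
\end{remark}

\section{Examples}
\label{sec:examples}

Linear semigroups satisfy condition~\eqref{eq:P}. By the mean value theorem, so do
semigroups of G\^ateaux differentiable mappings with $DS(t)(x')y\to y$ as $(t,x')\to(0,x)$.
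The examples below need not be differentiable or convex.

\subsection{Quasi-contractive groups}

For groups, no hypothesis beyond the Lipschitz bound is required.

\begin{theorem} \label{thm:group}
 Let $(S(t))_{t\in\R}$ be a strongly continuous group of mappings on a real Banach space $X$
 such that $S(t)$ is $e^{\omega|t|}$-Lipschitz. Then, its infinitesimal generator $A$ is
 densely defined, $A$ and $-A$ are $\omega$-m-dissipative, and formula~\eqref{eq:exp} holds
 for all $t\in\R$.
\end{theorem}
\begin{proof}
 First, we prove a quantitative Mazur--Ulam theorem. Estimates of this kind are known,
 see~\cite{Gevirtz}, and we adapt the reflection argument from~\cite{Vaisala,Nica}. Let
 $\delta(K)$ be the supremum of
 \[ \frac{1}{\|a-b\|}\Big\|f\Big(\frac{a+b}{2}\Big)-\frac{f(a)+f(b)}{2}\Big\| \]
 over all $a\neq b$ and all bijections $f\colon X\to X$ for which $f$ and $f^{-1}$ are
 $K$-Lipschitz. Clearly, $\delta(K)\leq K/2$. The involution
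 $\tilde f(z):=f^{-1}(f(a)+f(b)-f(z))$ is $K^2$-Lipschitz and interchanges $a$ and $b$. At
 $m:=(a+b)/2$, it satisfies $K\|\tilde f(m)-m\|\geq\|f(a)+f(b)-2f(m)\|$. Hence,
 $\delta(K)\leq\frac K2\delta(K^2)$. For $\epsilon\in(0,1]$, we iterate this $j$ times, where
 $2^j\epsilon\in(\frac12,1]$, and obtain
 \[ \delta(e^\epsilon)\leq 2^{-j-1}\exp(2^{j+1}\epsilon)\leq 8\epsilon. \]
 By monotonicity, the bound $\delta(e^\epsilon)\leq 8\epsilon$ extends to $\epsilon=0$.

 Second, fix $x,y\in X$, let $t>0$ be small, and put $D_t(h):=(S(t)(x+hy)-S(t)x)/h$. The
 first part gives $\|D_t(h/2)-D_t(h)\|\leq 16\omega t\|y\|$ for all $h>0$. Choose $j\in\N_0$
 with $2^jt\in(\frac12,1]$. Then
 \begin{align*}
  \|D_t(t)-y\| &\leq 16j\omega t\|y\|+\|D_t(2^jt)-y\| \\
  &\leq 16\omega t\log_2(1/t)\|y\|+4\max_{a\in [0,1]}\rho(x+ay,t)\to 0
  \quad\mbox{as } t\downarrow 0.
 \end{align*}
 Thus, Theorem~\ref{thm:HY} applies to $(S(t))_{t\geq 0}$ and, likewise, to
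 $(S(-t))_{t\geq 0}$. For $x\in D(A)$, condition~\eqref{eq:P} yields $S(t)(x-tAx)=x+o(t)$,
 that is, $S(-t)x=x-tAx+o(t)$. By symmetry, the generator of $(S(-t))_{t\geq 0}$ is $-A$.
\end{proof}

\subsection{Semigroups built on generating families}

Let $(I(t))_{t\geq 0}$ satisfy Assumptions~2.1 and~2.4 of~\cite{BK} on a Banach space, with
$\omega_r=\omega$ for all $r$. Let $S$ be an associated semigroup, obtained along step sizes
$h_n$. By~\cite[Theorem~2.5 and Lemma~2.8]{BK}, the mappings $I_n:=I(h_n)$ have the
convergence property in Assumption~\ref{ass:I}. Suppose that, for all $x,y\in X$ and
$\epsilon>0$, there is $t_0\in(0,1]$ with
\[ \left\|\frac{I_n^k(x'+h_ny)-I_n^kx'}{h_n}-y\right\|\leq\epsilon
 \quad\mbox{for all } x'\in x+[0,1]y \mbox{ and } kh_n\leq t_0. \]
This is condition~(4.2) of~\cite{BK}, required uniformly on a segment. The estimates given
there for convex monotone operators and for Lipschitz perturbations have this uniformity.
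Summing over $x'=x+ih_ny$ with $0\leq i<k$ and passing to the limit, we obtain
condition~\eqref{eq:P}.

By Theorem~\ref{thm:cher}, the solutions of the equations
\[ y_n-\lambda\,\frac{I(h_n)y_n-y_n}{h_n}=x \]
converge to $(\id-\lambda A)^{-1}x$. By Theorem~\ref{thm:HY}, two subsequences therefore lead
to the same semigroup if and only if these limits agree for one $\lambda>0$ with
$\lambda\omega<1$ and all $x\in X$.

\subsection{Semigroups of Isaacs type}

Let $X$ be a Banach lattice and $S$ a semigroup of type $\omega$ with
\begin{equation} \label{eq:dom}
 S(t)x-S(t)x'\leq T(t)(x-x') \quad\mbox{for all } t\geq 0 \mbox{ and } x,x'\in X,
\end{equation}
where $T$ is a strongly continuous semigroup of positively homogeneous operators. Then
\[ -T(t)(-y)\leq\frac{S(t)(x+ty)-S(t)x}{t}\leq T(t)y, \]
which implies condition~\eqref{eq:P}. For instance, let $W$ be a $d$-dimensional Brownian
motion and
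\[ \big(I(t)f\big)(\xi):=\sup_a\inf_b\E\big[f(\xi+\sigma_{ab}W_t+\mu_{ab}t)\big] \]
with bounded families of positive semi-definite matrices $\sigma_{ab}$ and vectors $\mu_{ab}$.
The estimates in~\cite[Subsection~6.3]{BK} are uniform in the parameters and therefore yield
an associated semigroup $S$ on $\mathrm{UC}_\kappa$. Let $T$ be the $G$-expectation semigroup
constructed there for the set of all these parameters. It is monotone and satisfies
$I(t)f-I(t)f'\leq T(t)(f-f')$. This inequality is preserved under iteration, and
inequality~\eqref{eq:dom} follows. Hence, $S$ is determined by its norm generator through
formula~\eqref{eq:exp}, although it is in general neither convex nor concave.

\subsection{Monotone semigroups with a locality property}

Let $K$ be a compact Hausdorff space and $S$ a semigroup of monotone contractions on $C(K)$
with $S(t)(f+c)=S(t)f+c$ for all $c\in\R$. Suppose that
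\[ \lim_{\delta\to 0}\,\limsup_{t\downarrow 0}\,
 \max_F\frac{|S(t)(f+\delta\phi)-S(t)f|}{t}=0 \]
whenever $f,\phi\in C(K)$ and $\phi$ vanishes near the compact set $F$. This is a variant of
the locality axiom in~\cite{AGLM}, which also allows for jumps.

To verify condition~\eqref{eq:P}, let $f,g\in C(K)$, $\xi\in K$ and $\epsilon>0$. Define
$F:=\{|g-g(\xi)|\leq\epsilon/2\}$ and $\phi:=(|g-g(\xi)|-\epsilon)^+$. For $0<t\leq\delta$,
monotonicity gives
\[ S(t)(f-\delta\phi)+t\big(g(\xi)-\epsilon\big)\leq S(t)(f+tg)
 \leq S(t)(f+\delta\phi)+t\big(g(\xi)+\epsilon\big). \]
It follows that
\[ \limsup_{t\downarrow 0}\,\max_F\left|\frac{S(t)(f+tg)-S(t)f}{t}-g\right|\leq 2\epsilon. \]
Finitely many such sets $F$ cover $K$. Hence, condition~\eqref{eq:P} holds, and the generator
is densely defined and m-dissipative.

\end{document}
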